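\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\calD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\KL}{\mathrm{KL}}

\title{The price of limited independence for resilient functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean function is resilient if no small set of bad variables can control it when the other variables are random. In constructions of two-source extractors, the good variables are only $t$-wise independent. With constant $t$, majority tolerates about $\sqrt n$ bad variables out of $n$. With $t=O(\log^2 n)$, a function of Meka tolerates $\Omega(n/\log^2 n)$.

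We show that this loss is inherent. Every Boolean function can be made constant by $2^{O(t)}\sqrt n$ bad variables when the good ones are $t$-wise independent. Hence majority is optimal up to a constant factor for every sufficiently large constant $t$, and tolerating $n^{0.51}$ bad variables requires $t=\Omega(\log n)$. Conversely, for $t$ between a constant and $\log^2 n$, we construct explicit monotone functions that tolerate $2^{t^{\Omega(1)}}\sqrt n$ bad variables.

The upper bound comes from a dichotomy for all full-information protocols whose messages are fair coins, with any number of rounds and any message lengths. For each outcome, either some $t$-wise independent distribution of the coins avoids it, or $2^{O(t)}\sqrt n$ players force it with probability $0.99$. The exponential dependence on $t$ in this dichotomy is optimal.
\end{abstract}

\section{Introduction}

This paper asks how much independence a resilient function needs. The setting is the collective coin-flipping problem of Ben-Or and Linial \cite{BL85}. Each of $n$ players announces a bit, and a fixed function of the announcements is taken as a common coin. Honest players announce random bits. Bad players wait for the honest bits and then choose theirs together. The aim is a function that stays far from constant against as many bad players as possible. We allow the honest bits to have only limited independence.

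\begin{definition}
A distribution on $\pmo^n$ is \emph{$t$-wise independent} if every set of at most $t$ coordinates is uniformly distributed. It is a \emph{$(q,t)$-source} if it becomes $t$-wise independent after deleting some set of at most $q$ coordinates. A function $f:\pmo^n\to\zo$ is \emph{$(q,t)$-resilient} if $\Pr[f(X)=b]\ge 1/3$ for every $(q,t)$-source $X$ and both $b\in\zo$.
\end{definition}

These sources are also called non-oblivious bit-fixing sources. With fully independent honest bits, Kahn, Kalai and Linial \cite{KKL88} showed that $O(n/\log n)$ players can control a balanced function. Ajtai and Linial \cite{AL93} showed that there are functions tolerating $\Omega(n/\log^2 n)$ players. Recently, Chattopadhyay and Gurumukhani \cite{CG26} proved an upper bound of $O(n/\sqrt{\log n})$ for messages of any length.

With limited independence there are two kinds of constructions. Viola \cite{Vio14}, using \cite{DGJSV10}, showed that majority works for constant $t$ and $q$ up to about $\sqrt n$. Chattopadhyay and Zuckerman \cite{CZ19} reached $q=n^{1-\beta}$ with polylogarithmic $t$, and Meka \cite{Mek17} reached $q=\Omega(n/\log^2n)$ with $t=O(\log^2 n)$. We know of no earlier result ruling out, say, $q=n^{0.99}$ with constant $t$. Our main theorem rules this out, and gives constructions for the intermediate values of $t$.

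\begin{theorem}[Main]\label{th:main}
There are absolute constants $c,C,t_0>0$ for which the following statements hold.
\begin{enumerate}
\item For all $n,t\ge1$, every function $f:\pmo^n\to\zo$ is constant on the support of some $(C^t\sqrt n,\,t)$-source.
\item For $t_0\le t\le\log^2n$, there is a monotone function $f:\pmo^n\to\zo$, computable in time $\mathrm{poly}(n)$, that is $(2^{t^c}\sqrt n,\,t)$-resilient.
\end{enumerate}
\end{theorem}

For every fixed $t\ge t_0$, the best possible resilience is therefore $\Theta(\sqrt n)$. For $2\le G\le n^{0.1}$, the independence needed to tolerate $G\sqrt n$ bad players is at least $\Omega(\log G)$ and at most $O(\log^{O(1)}G)$. The first part requires no monotonicity or efficiency of $f$, and excludes even dispersers.

The two parts do not match exactly: we determine the exponent only up to a polynomial in $t$. In particular, we show that the $O(\log^2n)$-wise independence in \cite{Mek17} cannot be lowered to $o(\log n)$, but we do not decide whether $\log^2n$ is optimal.

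\subsection{Protocols with many rounds}

With independent coins, interaction helps a great deal. Protocols with many rounds tolerate a constant fraction of bad players \cite{AN93,Fei99}. We show that this advantage disappears when the independence is constant.

\begin{definition}
A \emph{protocol} for $n$ players has coins $z_1,\dots,z_N\in\pmo$, each owned by one player, and an outcome function $f:\pmo^N\to\zo$. The coins are announced one at a time, in an order given by a decision tree that reads every coin exactly once on each path. A \emph{strategy} for a coalition $Q\subseteq[n]$ chooses each coin owned by $Q$, possibly at random, based on the earlier announcements. When a strategy is run, every other coin is a fresh fair coin.
\end{definition}

This includes the usual full-information protocols, in which honest players broadcast fair coins. Messages sent in the same round can be listed in any order, since bad players may rush. Unused coins can be read at the end. We put no bound on $N$.

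\begin{theorem}\label{th:dichotomy}
There is an absolute constant $C$ such that, for every protocol with $n$ players, $t\ge1$, $b\in\zo$ and $0<\delta<1$, at least one of the following holds.
\begin{itemize}
\item There is a $t$-wise independent distribution $\calD$ on $\pmo^N$ with $\Pr_{z\sim\calD}[f(z)=b]=0$.
\item Some coalition of at most $C^t\delta^{-5}\sqrt n$ players has a strategy that gives outcome $b$ with probability at least $1-\delta$.
\end{itemize}
\end{theorem}

Thus a protocol that tolerates $n^{0.51}$ bad players can be fixed to either outcome by $\Omega(\log n)$-wise independent coins, without corrupting anyone. The factor $C^t$ is necessary, up to the value of $C$.

\begin{proposition}\label{pr:tight}
For $n$ large and $1\le t\le\frac12\log n$, there is a function $f:\pmo^n\to\zo$ that equals $1$ with positive probability under every $t$-wise independent distribution, and yet no coalition of size at most $\frac1{10}\sqrt{2^t\lfloor n/t\rfloor}$ can make it $1$ with probability more than $2/3$.
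\end{proposition}

\subsection{Two-source extractors}

Chattopadhyay and Zuckerman \cite{CZ19} turn two weak sources into a distribution close to a $(q,t)$-source, and then apply a resilient function. The entropy they need grows with $t$. The line of work that reaches logarithmic entropy \cite{BDT17,Li23} keeps $t$ constant and uses majority. This requires an additional step that brings the number of bad bits below the square root of the length. Theorem~\ref{th:main} shows that no better choice of resilient function can replace this step.

If the rows have $\ell$ bits each and every $t$ good rows are uniform, Theorem~\ref{th:dichotomy}, applied with $t\ell$ in place of $t$, bounds the resilience by $2^{O(t\ell)}\sqrt n$. We do not know how to remove $\ell$ from this bound. Our results give no new two-source extractor, and do not limit the recent low-error constructions \cite{DG26,Li26}, which take other routes.

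\subsection{Simulating distributions with small coalitions}

The attack in Theorem~\ref{th:dichotomy} rests on a statement that does not mention polynomials. A coalition of about $\sqrt n$ players can imitate any distribution whose density is bounded and has small derivatives. For $\rho:\pmo^N\to\R$, write
\[
D_j\rho(z)=\tfrac12\bigl(\rho(z^{j\to1})-\rho(z^{j\to-1})\bigr).
\]
Norms and expectations are with respect to the uniform distribution unless stated otherwise.

\begin{theorem}\label{th:simulate}
Fix a protocol with $n$ players. Let $\rho:\pmo^N\to[\gamma,B]$ satisfy $\gamma>0$ and $\E\rho=1$, and put $I=\sum_{j=1}^N\|D_j\rho\|_4^2$. For every $\eps>0$ there is a random coalition $Q$, chosen before the protocol starts, with
\[
\E|Q|\le 3B\,I^{3/2}\gamma^{-3}\eps^{-2}\sqrt n,
\]
and a strategy for each value of $Q$, such that the resulting transcript is $\eps$-close in statistical distance to the distribution with density $\rho$.
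\end{theorem}

The mechanism of letting randomly chosen players apply a small drift is familiar from $p$-tampering attacks \cite{MM17}. Related attacks with about $\sqrt n$ corruptions are known when the corruptions are \emph{adaptive} \cite{EMM20}. For a coalition fixed in advance, some hypothesis on $\rho$ is needed, as the Ajtai--Linial function shows. Ours is the bound on fourth moments of derivatives.

The closest earlier ideas for the first part of Theorem~\ref{th:main} come from noise sensitivity. Benjamini, Kalai and Schramm \cite{BKS99} showed that functions with a small sum of squared influences have little low-degree Fourier weight. Benjamini, Gurel-Gurevich and Peled \cite{BGP12} related noise sensitivity to the behavior of functions under limited independence. The duality with polynomials that we use appears there and in \cite{Baz09}.

\section{Overview of the proofs}

\paragraph{From independence to a density}
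Suppose that outcome $b$ occurs under every $t$-wise independent distribution. By duality, there is a polynomial $P$ of degree $t$ and positive mean that is positive only where $f=b$. We take $\rho$ to be essentially proportional to the positive part of $P$. Its derivatives are bounded by multiples of the derivatives of $P$, so hypercontractivity gives $I\le2^{O(t)}$.

\paragraph{From a density to a coalition}
Under $\rho$, each coin has a conditional mean given the past, which we call its drift. Grouping the coins by owner gives $\rho=\prod_iL_i$, where $L_i$ is the likelihood ratio of player $i$. If $L_i\ge1-\beta_i$ always, then
\[
L_i=(1-\beta_i)+\beta_iL_i'
\]
for another likelihood ratio $L_i'$. This says that player $i$ may be honest with probability $1-\beta_i$, and follow $L'_i$ otherwise. We take $\beta_i$ to be a large multiple of the typical size of that player's total drift, and switch the drift off if it exceeds this allowance. The fourth-moment bound shows that little is lost. The squares of the $\beta_i$ have bounded sum, so their sum is $O(\sqrt n)$, with a constant depending on $t$.

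\paragraph{Constructing resilient functions}
We apply Meka's function on $m$ inputs to the majorities of $m$ disjoint blocks. Controlling a block takes about $\sqrt{n/m}$ players, and nearly $m$ blocks must be controlled, so the resilience is nearly $\sqrt{nm}$. The difficulty is that $\mathrm{polylog}(m)$-wise independence determines the law of each majority only to within $1/\mathrm{polylog}(m)$. This is too coarse to apply results on constant-depth circuits directly.

We therefore add a little Gaussian noise to each block sum, in the analysis only. The noisy sums are almost independent to a much higher precision. They determine all the majorities except for a small random set of near-ties, which we hand to the adversary. Smoothing of this kind is standard in the study of limited independence; see \cite{KNW10}.

\section{Preliminaries}

We write $\log$ for the logarithm to base two. Polynomials on the cube are multilinear, and $P_+=\max(P,0)$.

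\subsection{Pseudorandomness}

\begin{theorem}[\cite{Mek17}]\label{th:meka}
There are constants $c_1,c_2$ such that, for all large $m$, there is a polynomial-time computable monotone function $h:\pmo^m\to\zo$ with these properties. It has a depth-three circuit of size $m^{c_2}$, and $\Pr[h=1]\in[2/5,3/5]$. For every $R\subseteq[m]$, uniformly random values outside $R$ fail to determine $h$ with probability at most $c_1|R|(\log^2m)/m$.
\end{theorem}

\begin{theorem}[\cite{Bra10}]\label{th:braverman}
For every $d$ there is a constant $C_d$ such that the following holds. For every AND/OR/NOT circuit of depth $d$ and size $S\ge4$, its acceptance probability under any $(\log S)^{C_d}$-wise independent distribution is within $1/100$ of that under the uniform distribution.
\end{theorem}

\begin{theorem}[\cite{AGM03}]\label{th:agm}
Suppose that $X\in\pmo^M$ satisfies $|\E\prod_{j\in S}X_j|\le\eps$ whenever $1\le|S|\le k$. Then $X$ is within statistical distance $M^k\eps$ of a $k$-wise independent distribution.
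\end{theorem}

The next lemma is the usual duality argument. Its proof is in the appendix.

\begin{lemma}\label{lm:dual}
Suppose that $A\subseteq\pmo^N$ has positive probability under every $t$-wise independent distribution. Then there is a polynomial $P$ of degree at most $t$ with $\|P\|_2=1$ and $\E P>0$, such that $P\le0$ outside $A$.
\end{lemma}

\subsection{Probability}

We use two facts about a polynomial $P$ of degree at most $t$, both of which can be found in \cite{OD14}. The first is Bonami's inequality.
\begin{equation}\label{eq:bonami}
\|P\|_4\le3^{t/2}\|P\|_2,\qquad\qquad \sum_j\|D_jP\|_2^2\le t\|P\|_2^2 .
\end{equation}
They have the following standard consequence, also proved in the appendix.

\begin{lemma}\label{lm:positive}
If $P$ has degree at most $t$, $\|P\|_2=1$ and $\E P\ge0$, then $\E P_+\ge3^{-t}/2$ and $\Pr[P>0]\ge9^{-t}/4$.
\end{lemma}

We write $\KL$ for relative entropy in nats. Pinsker's inequality bounds statistical distance by $\sqrt{\KL/2}$. A $\pm1$ coin with mean $v$ has relative entropy at most $v^2$ with respect to a fair coin.

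\section{Simulating a density}\label{sec:simulate}

This section proves Theorem~\ref{th:simulate}. We identify the leaves of the protocol tree with $\pmo^N$, and a node with the set of leaves below it. If a node $u$ reads coin $j$, we write $j(u)=j$, and we say that $u$ belongs to the owner of that coin. Its children are $u^+$ and $u^-$.

We begin with the exact version of the simulation. A \emph{drift} assigns a number $v(u)\in[-1,1]$ to each internal node. It defines a distribution on leaves, in which the coin read at $u$ has conditional mean $v(u)$. For a player $i$ and a node or leaf $u$, let
\[
L_i(u)=\prod_{u'}\bigl(1+v(u')z_{j(u')}\bigr),
\]
where $u'$ runs over the proper ancestors of $u$ that belong to $i$, and $z$ records the coins on the path to $u$. The distribution has density $\prod_iL_i(z)$.

\begin{lemma}\label{lm:mixture}
Suppose that $\beta_1,\dots,\beta_n\in[0,1]$ satisfy $L_i(u)\ge1-\beta_i$ for all $i$ and $u$. Put each player $i$ in $Q$ independently with probability $\beta_i$. Then there are strategies for the coalitions $Q$ under which the transcript has density exactly $\prod_iL_i$.
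\end{lemma}

\begin{proof}
The function $L_i$ equals $1$ at the root. At a node belonging to $i$, it is the average of its values at the two children. At any other node, it equals its value at both children. If $\beta_i=0$, these properties and the lower bound force $L_i\equiv1$, and we put $L'_i\equiv1$. Otherwise put
\[
L_i'=1+\frac{L_i-1}{\beta_i}.
\]
Then $L'_i$ is nonnegative and has the same three properties.

A corrupted player $i$ at a node $u$ moves to $u^\pm$ with probability $L_i'(u^\pm)/(2L_i'(u))$. If $L'_i(u)=0$, then $u$ is reached with probability zero and the choice does not matter. The product of these probabilities along a path telescopes. So, for a fixed $Q$, the leaf $z$ is reached with probability $2^{-N}\prod_{i\in Q}L_i'(z)$. Averaging over $Q$ gives
\[
2^{-N}\prod_{i}\bigl(1-\beta_i+\beta_iL_i'(z)\bigr)=2^{-N}\prod_iL_i(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simulate}]
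If $I=0$, then $\rho\equiv1$ and the empty coalition works. Assume $I>0$, and let $\nu$ be the distribution with density $\rho$. Its drift is
\[
v(u)=\frac{\E[D_{j(u)}\rho\mid u]}{\E[\rho\mid u]}.
\]
For a leaf $z$, let $v_j(z)$ be the drift at the ancestor of $z$ that reads coin $j$. The nodes reading coin $j$ partition the cube, and $\rho\ge\gamma$. Jensen's inequality therefore gives $\|v_j\|_4\le\|D_j\rho\|_4/\gamma$. Define
\[
V_i=\sum_{j\text{ owned by }i}v_j^2,\qquad
a_i=\gamma^{-2}\sum_{j\text{ owned by }i}\|D_j\rho\|_4^2,\qquad
a=\sum_ia_i=\frac I{\gamma^2}.
\]
By the triangle inequality,
\begin{equation}\label{eq:V}
\E V_i\le\|V_i\|_2\le a_i .
\end{equation}
Set $G=3Ba/\eps^2$ and $\beta_i=\min(1,G\sqrt{a_i})$. By Cauchy--Schwarz,
\[
\sum_i\beta_i\le G\sqrt{an}=3BI^{3/2}\gamma^{-3}\eps^{-2}\sqrt n .
\]
It remains to modify the drift so that Lemma~\ref{lm:mixture} applies, while changing $\nu$ by at most $\eps$.

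\paragraph{Truncating the drift}
Players with $\beta_i=1$ keep their drift. So do players with $a_i=0$, whose drift is zero. Consider any other player $i$, and a node $u$ belonging to $i$. Put
\[
M_i(u)=\sum_{u'}v(u')z_{j(u')},\qquad W_i(u)=v(u)^2+\sum_{u'}v(u')^2,
\]
where again $u'$ runs over the proper ancestors of $u$ that belong to $i$. On each path, \emph{freeze} player $i$ at the first of its nodes where
\[
M_i(u)<-\beta_i/4\qquad\text{or}\qquad W_i(u)>\beta_i^2/16 .
\]
Replace the drift by zero at that node, and at all later nodes belonging to $i$. Call the new drift $\tilde v$, its distribution $\tilde\nu$, and its likelihood ratios $\tilde L_i$.

We claim that $\tilde L_i\ge1-\beta_i$ everywhere. For players who keep their drift this is immediate. For the others, consider the last unfrozen node of player $i$ on an initial segment of a path. At that node neither freezing condition holds. Consequently the terms $x=\tilde v(u')z_{j(u')}$ appearing in $\tilde L_i$ satisfy
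\[
|x|\le\beta_i/4,\qquad \sum x\ge-\beta_i/2,\qquad \sum x^2\le\beta_i^2/16 .
\]
Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, we obtain $\tilde L_i\ge e^{-\beta_i}\ge1-\beta_i$. By Lemma~\ref{lm:mixture}, a random coalition of expected size $\sum_i\beta_i$ generates $\tilde\nu$ exactly.

\paragraph{Bounding the loss}
Let $F_i$ be the set of leaves on whose path player $i$ is frozen. For a uniformly random leaf, the partial sums of $v(u)z_{j(u)}$ over the nodes of player $i$ form a martingale. Its final second moment is $\E V_i$. For a player that can be frozen, Kolmogorov's maximal inequality, Markov's inequality and \eqref{eq:V} give
\[
\Pr[F_i]\le\frac{16a_i}{\beta_i^2}+\frac{16a_i}{\beta_i^2}=\frac{32}{G^2}.
\]
For the remaining players $F_i$ is empty.

Wherever $\tilde v$ differs from $v$, it is zero. The chain rule for relative entropy, the bound $\rho\le B$, and Cauchy--Schwarz now give
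\[
\KL(\nu\,\|\,\tilde\nu)\le\sum_i\E_\nu\bigl[V_i\mathbf 1_{F_i}\bigr]
\le B\sum_i\|V_i\|_2\Pr[F_i]^{1/2}\le\frac{6Ba}{G}=2\eps^2 .
\]
By Pinsker's inequality, $\nu$ and $\tilde\nu$ are $\eps$-close.
\end{proof}

\section{Analyzing influence under limited independence}

We now prove the dichotomy, and deduce the first part of the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
Suppose that the first alternative fails. Apply Lemma~\ref{lm:dual} to $A=f^{-1}(b)$ to get a polynomial $P$, and put $g=\min(P_+,3^t)$. For $y>0$ we have $(x-y)_+\le x^2/(4y)$. Together with Lemma~\ref{lm:positive}, this gives
\[
\E g\ge\E P_+-\frac{\E P^2}{4\cdot3^t}\ge\frac{3^{-t}}4 .
\]
Let $\gamma=\delta/8$, and define
\[
\rho=\gamma+(1-\gamma)\frac g{\E g}.
\]
Then $\E\rho=1$ and $\gamma\le\rho\le4\cdot9^t$. Since $g$ vanishes outside $A$, the density $\rho$ gives the complement of $A$ probability at most $\gamma$.

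The function $g$ is obtained from $P$ by applying a $1$-Lipschitz map. Hence $|D_j\rho|\le4\cdot3^t|D_jP|$ at every point. Each $D_jP$ has degree less than $t$, so \eqref{eq:bonami} yields
\[
I=\sum_j\|D_j\rho\|_4^2\le16\cdot9^t\cdot3^t\sum_j\|D_jP\|_2^2\le16\,t\,27^t .
\]

Apply Theorem~\ref{th:simulate} with $\eps=\delta/8$. We get a random coalition with $\E|Q|\le2^{O(t)}\delta^{-5}\sqrt n$. Averaged over $Q$, the outcome differs from $b$ with probability at most $\gamma+\eps=\delta/4$. By Markov's inequality, at most a quarter of the choices of $Q$, by probability, fail with probability more than $\delta$. At most half have size more than $2\E|Q|$. Any remaining choice satisfies the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 1]
View $f$ as a protocol in which player $i$ owns coin $i$, and the coins are read in order. Apply Theorem~\ref{th:dichotomy} with $b=1$ and $\delta=9^{-t}/8$. In the first alternative, $f$ is identically $0$ on a $(0,t)$-source, and we are done.

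In the second alternative we have a coalition $Q$ of size $2^{O(t)}\sqrt n$. Let $A$ be the set of assignments to the coordinates outside $Q$ that have no completion on which $f=1$. When the strategy of $Q$ is run, the honest coins are jointly uniform, and the strategy must fail if they lie in $A$. So $A$ has uniform measure at most $\delta<9^{-t}/4$.

By Lemmas~\ref{lm:dual} and~\ref{lm:positive}, a set that has positive probability under every $t$-wise independent distribution has uniform measure at least $9^{-t}/4$. Therefore some $t$-wise independent distribution on the coordinates outside $Q$ avoids $A$. Complete each point of its support to an input on which $f=1$. The result is a $(|Q|,t)$-source on which $f$ is identically $1$.
\end{proof}

The example showing that $C^t$ is needed is a threshold version of the Tribes function of \cite{BL85}.

\begin{proof}[Proof of Proposition~\ref{pr:tight}]
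Take $v=\lfloor n/t\rfloor$ disjoint blocks of $t$ coordinates. Let $Z$ count the blocks in which all coordinates equal $1$, and put $\mu=v2^{-t}$. Define $f=1$ exactly when $Z\le\mu$. Under every $t$-wise independent distribution $\E Z=\mu$, so $f=1$ with positive probability.

Note that $\mu\to\infty$ with $n$, uniformly for $t\le\frac12\log n$. A coalition of size $q\le\frac1{10}\sqrt{2^tv}=\frac1{10}2^t\sqrt\mu$ touches at most $q\le v/2$ blocks. Let $Z'\le Z$ count the all-ones blocks among the untouched ones. This is a binomial random variable with mean at least $\mu-\sqrt\mu/10$ and variance at least $\mu/4$. By the Berry--Esseen theorem,
\[
\Pr[Z'>\mu]\ge\Pr[\mathcal N(0,1)>1/5]-O(\mu^{-1/2})>1/3 .
\]
On this event $f=0$, whatever the coalition does.
\end{proof}

\section{Explicit resilient functions}

\subsection{Smoothing sums of coins}

Fix disjoint blocks of $s$ coordinates, and let $S_j(z)$ be the sum of the coordinates in block $j$, divided by $\sqrt s$. Given $0<\sigma\le1$, put
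\[
\tilde S_j=S_j+\sigma g_j,
\]
where the $g_j$ are standard Gaussians, independent of each other and of $z$.

\begin{lemma}\label{lm:smooth}
Let $r\ge2$ be even, let $\calD$ be $r$-wise independent, and let $T>0$. For any $k$ blocks, the laws of $(\tilde S_1,\dots,\tilde S_k)$ under $z\sim\calD$ and under uniform $z$ have statistical distance at most
\[
\frac{2k}{T^2}+\Bigl(\frac{2T}{\sigma}\Bigr)^{k}e^{-\sigma^2r/100}.
\]
\end{lemma}

\begin{proof}
For $\xi\in\R^k$, let $X=\sum_j\xi_jS_j$. This is a linear form in $z$ whose coefficient vector has Euclidean norm $|\xi|$. Its first $r$ moments are the same under the two distributions, and $\E X^r\le(r-1)!!\,|\xi|^r$. Let $\Delta(\xi)$ be the absolute difference between the two values of $\E e^{iX}$. By Taylor's theorem,
\[
\Delta(\xi)\le\frac{2\E X^r}{r!}\le\frac{2(|\xi|^2/2)^{r/2}}{(r/2)!}\le2\Bigl(\frac{e|\xi|^2}{r}\Bigr)^{r/2}.
\]
If $|\xi|^2\le r/e^3$, this is at most $2e^{-r}$. Otherwise we use $\Delta(\xi)\le2$ and $4e^3<100$. In both cases,
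\[
\Delta(\xi)\,e^{-\sigma^2|\xi|^2/2}\le2e^{-\sigma^2r/100}\,e^{-\sigma^2|\xi|^2/4}.
\]
The left side is the absolute difference between the characteristic functions of the two noisy vectors. By Fourier inversion, their densities differ at every point by at most
\[
2e^{-\sigma^2r/100}\,(2\pi)^{-k}(4\pi/\sigma^2)^{k/2}\le2\sigma^{-k}e^{-\sigma^2r/100}.
\]
Integrate this bound over $[-T,T]^k$. Under either distribution $\E\tilde S_j^2\le2$, so the mass outside this box is at most $2k/T^2$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}, part 2}

Let $m\le\sqrt n$ be larger than a suitable absolute constant, and let $s$ be the largest odd integer not exceeding $n/m$. Then $s\ge n/(2m)\ge m/2$. Choose $m$ disjoint blocks $z^{(1)},\dots,z^{(m)}$ of $s$ coordinates each, and ignore any other coordinates. With $h$ as in Theorem~\ref{th:meka}, define
\[
f(z)=h\bigl(\Maj(z^{(1)}),\dots,\Maj(z^{(m)})\bigr).
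\]
This function is monotone and computable in polynomial time.

\begin{lemma}\label{lm:construction}
There is an absolute constant $K\ge2$ such that $f$ is $(m^{1/3}\sqrt n,\,t)$-resilient whenever $t\ge\log^Km$.
\end{lemma}

\begin{proof}
Put $\eta=1/\log^3m$ and $\sigma=\eta/(2\sqrt{\ln m})$. For large $m$ we have $m^{1/3}\sqrt n\le\eta^2m\sqrt s$. Fix a set $Q$ of at most this many bad coordinates, a $t$-wise independent distribution on the other coordinates, and $b\in\zo$. We show that, with probability at least $1/3$, the good coordinates force $f=b$.

For the analysis, fill in $Q$ with independent fair coins. This gives a $t$-wise independent vector $z$ on all $n$ coordinates, in which the adversary may overwrite the coordinates of $Q$. Call a block \emph{heavy} if it contains at least $\eta\sqrt s$ bad coordinates. At most $\eta m$ blocks are heavy. In any other block, the adversary changes $S_j$ by less than $2\eta$.

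\paragraph{Encoding the noisy sums}
Let $\Psi(x)=\Pr[|\tilde S_1|\le x]$, computed for uniform $z$. This function is continuous and strictly increasing for $x\ge0$. The values of $S_1$ are spaced $2/\sqrt s$ apart, and each has probability at most $1/\sqrt s$. Conditioning on $g_1$, we get
\[
\Psi(3\eta)\le3\eta+1/\sqrt s\le4\eta .
\]
Choose an integer $\ell$ with $4\eta\le2^{-\ell}<8\eta$. The \emph{code} of block $j$ consists of the sign $y_j$ of $\tilde S_j$ and the first $\ell$ binary digits of $\Psi(|\tilde S_j|)$. When $z$ is uniform, the $\tilde S_j$ are independent and have continuous symmetric laws. So in that case the $m(\ell+1)\le m^2$ code bits are uniform and independent.

Call a block \emph{doubtful} if it is heavy or if all $\ell$ of its digits are zero. Let $\mathcal G$ be the event that $|\sigma g_j|\le\eta$ for all $j$. The Gaussian tail bound gives $\Pr[\mathcal G]\ge1-2/m$.

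If block $j$ is not doubtful, then $\Psi(|\tilde S_j|)\ge4\eta$, so $|\tilde S_j|\ge3\eta$. On $\mathcal G$, it follows that $S_j$ has sign $y_j$ and $|S_j|\ge2\eta$. The majority of that block therefore equals $y_j$, whatever the adversary does.

\paragraph{A circuit for the forcing event}
Consider the following circuit $C_b$ on the code bits. It replaces the sign of each doubtful block by $-1$ if $b=1$, and by $+1$ if $b=0$. It accepts if $h$ equals $b$ on the resulting string. This circuit has constant depth and size $m^{O(1)}$. Since $h$ is monotone, $C_b$ accepts exactly when the signs of the non-doubtful blocks force $h=b$. Thus, if $C_b$ accepts and $\mathcal G$ occurs, the good coordinates force $f=b$.

For uniform code bits, the set $R$ of doubtful blocks is independent of the signs, and $\E|R|\le9\eta m$. By Theorem~\ref{th:meka}, $C_b$ then accepts with probability at least
\[
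\frac25-c_1\frac{\log^2m}m\,\E|R|\ge\frac25-\frac{9c_1}{\log m}\ge0.39 .
\]
By Theorem~\ref{th:braverman}, there is an integer $k=\log^{O(1)}m$ such that $C_b$ accepts with probability at least $0.38$ under every $k$-wise independent distribution.

\paragraph{Independence of the code bits}
Put $\theta=m^{-2k}/200$ and $T=\sqrt{4k/\theta}$. We have $\sigma^{-2}=O(\log^7m)$ and $\log(2T/\sigma)=O(k\log m)$. Hence there is an even $r=O(k^2\log^8m)$ for which the bound in Lemma~\ref{lm:smooth} is at most $\theta$. Choose $K$ so that $\log^Km\ge r$.

Any $k$ code bits are determined by at most $k$ noisy sums. So under our $t$-wise independent $z$, every nonempty parity of at most $k$ code bits has bias at most $2\theta$. By Theorem~\ref{th:agm}, the code bits are within distance $2\theta m^{2k}=1/100$ of a $k$-wise independent distribution. Thus $C_b$ accepts with probability at least $0.37$, and the good coordinates force $f=b$ with probability at least $0.37-2/m\ge1/3$.
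\end{proof}

To finish the proof of the theorem, take $c=1/(2K)$ and $m=\lceil2^{3t^c}\rceil$. If $t_0$ is large enough and $t\ge t_0$, then $m$ is large and
\[
\log^Km\le4^K\sqrt t\le t .
\]
If also $t\le\log^2n$, then $n$ is large and $t^c\le\sqrt{\log n}$, so $m\le\sqrt n$. Lemma~\ref{lm:construction} now gives resilience $m^{1/3}\sqrt n\ge2^{t^c}\sqrt n$. \qed

\appendix
\section{Missing proofs}

\begin{proof}[Proof of Lemma~\ref{lm:dual}]
If $A$ is the whole cube, take $P=1$. Otherwise, associate with each $z\notin A$ the vector $\bigl(\prod_{j\in S}z_j\bigr)_{1\le|S|\le t}$. A convex combination of these vectors that equals zero would be a $t$-wise independent distribution avoiding $A$. So their convex hull, which is compact, misses the origin. A separating hyperplane gives a polynomial $P_0$ of degree at most $t$ and mean zero, with $P_0\le-1$ outside $A$. Take $P=(1+P_0)/\|1+P_0\|_2$.
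\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:positive}]
H\"older's inequality gives $\|P\|_2^3\le\|P\|_1\|P\|_4^2$. So $\|P\|_1\ge3^{-t}$ by \eqref{eq:bonami}. Since $\E P\ge0$, we have $\E P_+\ge\|P\|_1/2\ge3^{-t}/2$. Finally, Cauchy--Schwarz gives $(\E P_+)^2\le\|P\|_2^2\Pr[P>0]$.
\end{proof}

\end{document}
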